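# Mixed Ehrhart polynomials from a single lattice-point count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haase, Juhnke-Kubitzke, Sanyal and Theobald showed that the mixed $h^*$-polynomials of large dilates of lattice polytopes approach a multiple of the Eulerian polynomial, and so become real-rooted with non-negative coefficients. We give a short elementary proof that uses neither mixed volumes nor the Bernstein–McMullen theorem. It also allows lower-dimensional polytopes and gives a dilation threshold depending only on the dimension. Their coefficient formula and Bihan's non-negativity theorem follow at once.

## 1. The theorem

Let $d,k\ge1$ and $\mathbb N=\{0,1,2,\dots\}$. Let $\mathbf P=(P_1,\dots,P_k)$ be lattice polytopes in $\mathbb R^d$ whose sum is $d$-dimensional. Put $P_J=\sum_{j\in J}P_j$, with $P_\emptyset=\{0\}$, and
$$E(n_1,\dots,n_k)=\bigl|(n_1P_1+\dots+n_kP_k)\cap\mathbb Z^d\bigr|,\qquad
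M(n)=\sum_{J\subseteq[k]}(-1)^{k-|J|}\,|nP_J\cap\mathbb Z^d|.$$
Then $M$ is the *mixed Ehrhart polynomial*, and $M(1)$ is the *discrete mixed volume*. That $M$ is a polynomial of degree at most $d$ follows from Ehrhart's theorem, and also from the Lemma in Section 3.

On real polynomials $f$ of degree at most $d$, define the linear map $H$ by
$$\sum_{n\ge0}f(n)z^n=\frac{H[f](z)}{(1-z)^{d+1}}.$$
It sends $\binom{n+d-j}{d}$ to $z^j$ for $0\le j\le d$, so $\deg H[f]\le d$. The *mixed $h^*$-polynomial* is $h^*_{\mathbf P}=H[M]$, and the *Eulerian polynomial* is $A_d=H[n^d]$.

Call $\mathbf P$ *independent* if there are vertices $u_i,v_i$ of $P_i$ such that $u_1-v_1,\dots,u_k-v_k$ are linearly independent. If every $P_i$ is $d$-dimensional, this just means $k\le d$, since the differences can then be chosen one at a time.

**Theorem.**

**(a)** As $r\to\infty$, coefficientwise,
$$r^{-d}\,h^*_{r\mathbf P}\longrightarrow c\,A_d,\qquad\text{where } c=\sum_{J\subseteq[k]}(-1)^{k-|J|}\operatorname{vol}_d(P_J).$$

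**(b)** There is an $R$, depending only on $d$, such that the following holds for all independent $\mathbf P$ and all integers $r\ge R$. The polynomial $h^*_{r\mathbf P}$ has $d$ simple real roots $\beta_1(r)<\dots<\beta_d(r)=0$. Its coefficients $h_1^*,\dots,h_d^*$ are positive, and $(h_0^*,\dots,h_d^*)$ is log-concave and unimodal. As $r\to\infty$, the root $\beta_j(r)$ tends to the $j$-th root of $A_d$.

**(c)** If $\mathbf P$ is not independent, then $M=0$.

### Previous results

For $d$-dimensional $P_i$, and with $R$ depending on $\mathbf P$, parts (a) and (b) are Theorem 4.5 and Corollary 4.6 of [HJST]. I take these together as that paper's main theorem. Its other two headline results are proved in Section 5.

The printed Corollary 4.6 needs two corrections, both made above:

- The largest root is $0$ rather than negative, because $h_0^*=M(0)=0$.
- The hypothesis $k\le d$ is necessary. For $P_1=P_2=[0,1]$ we get $M(n)=(2n+1)-2(n+1)+1=0$.

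The proof in [HJST] is the simplest one I know. Its essential point is that $c>0$. This is derived from the Bernstein–McMullen theorem, a formula for the coefficients of $M$, Minkowski's theorem on the volume polynomial, and positivity of mixed volumes. The proof also expands each Ehrhart series in Eulerian polynomials, quotes their real-rootedness, and uses continuity of complex roots.

For ordinary $h^*$-polynomials, the corresponding results are due to Brenti–Welker [BW], Diaconis–Fulman [DF] and Beck–Stapledon [BS]. Thresholds depending only on $d$ appear in [BS] and in Jochemko [J]. Those thresholds assume a non-negative initial $h^*$-vector, which can fail in the mixed case.

### What is new

We run the textbook proof of Ehrhart's theorem once, with the generators coloured by $1,\dots,k$. This writes $M$ as a sum of explicit products, formula (4), which replaces the whole chain of results leading to $c>0$. So the geometry needed is essentially that needed to show that $h^*_{\mathbf P}$ is defined at all.

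Beyond linear algebra and calculus, we quote only Newton's inequalities, for the final remark on log-concavity. The uniform threshold and the extension to lower-dimensional $P_i$ come from the same argument.

The tools are known ones:

- the Cayley trick [HRS];
- lexicographic triangulations [DRS];
- half-open cones and their parallelepipeds [S, KV].

Bihan [B] and Jochemko–Sanyal [JS] use closely related decompositions for the discrete mixed volume. I claim no novelty for these tools, and I prove what is needed of them. My comparison with the literature is from memory.

## 2. Proof of (a)

If $f$ has degree at most $d$ and $n^d$-coefficient $\ell$, then $r^{-d}f(rn)\to\ell n^d$ coefficientwise. Since $H$ is linear,
$$r^{-d}H[f(rn)]\longrightarrow \ell A_d. \tag{1}$$
By definition $h^*_{r\mathbf P}=H[M(rn)]$. The $n^d$-coefficient of $M$ is $\lim_{n\to\infty} M(n)/n^d=c$, by Riemann sums. This proves (a). ∎

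## 3. The count

**Lemma.** There is a finite list of pairs $(\delta,a)\in\mathbb N^k\times\mathbb N^k$, possibly with repetitions, each satisfying $\sum_i\delta_i=d$ and $a_i\le\delta_i$ for all $i$, such that
$$E(n_1,\dots,n_k)=\sum_{(\delta,a)}\ \prod_{i=1}^k\binom{n_i-a_i+\delta_i}{\delta_i}\qquad\text{on }\mathbb N^k. \tag{2}$$
The list contains a pair with all $\delta_i\ge1$ if and only if $\mathbf P$ is independent.

*Proof.* For each vertex $v$ of $P_i$, give the vector $(v,e_i)\in\mathbb Z^d\times\mathbb Z^k$ the *colour* $i$. Let $G$ be the set of all these vectors, and let $C$ be the cone they generate. Call the last $k$ coordinates of a point its *degree*. Then $E(n_1,\dots,n_k)$ counts the lattice points of $C$ of degree $(n_1,\dots,n_k)$.

Differences of equally coloured vectors span $\mathbb R^d\times\{0\}$, so $G$ spans $\mathbb R^{d+k}$. The vectors $u_i-v_i$ are linearly independent exactly when the $2k$ vectors $(u_i,e_i),(v_i,e_i)$ are. Hence $\mathbf P$ is independent exactly when some basis $B_0\subseteq G$ has at least two vectors of each colour. Order $G$, putting such a basis $B_0$ last if there is one.

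*Step 1: choose bases.* The representations $x=\sum_{g\in G}\lambda_g g$ with $\lambda\ge0$ of a point $x\in C$ form a compact set. So there is a unique lexicographically smallest one, which we call *minimal*.

A representation $\lambda$ fails to be minimal exactly when there is a relation $\sum\mu_g g=0$ whose first nonzero coefficient is negative and which has $\mu_g\ge0$ wherever $\lambda_g=0$. Indeed, a smaller representation $\lambda'$ gives $\mu=\lambda'-\lambda$, and such a $\mu$ gives $\lambda'=\lambda+\varepsilon\mu$. Thus minimality depends only on the support of $\lambda$. Moreover, the support of a minimal representation is linearly independent, since otherwise a relation on it, or its negative, would serve as $\mu$.

Call a basis $B\subseteq G$ *good* if it is the support of a minimal representation. The basis $B_0$ is good because it comes last. Call a point *generic* if it lies on no linear hyperplane spanned by vectors of $G$. By the previous paragraph, each generic point of $C$ is a strictly positive combination of exactly one good basis.

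*Step 2: partition $C$.* Fix a generic point $q$ in the interior of $C$. For $x\in C$ and all small $\varepsilon>0$, the point $x+\varepsilon q\in C$ is generic, and its coordinates in each basis from $G$ have constant signs. Assign $x$ to the good basis of $x+\varepsilon q$. Writing $x_g$ and $q_g\neq0$ for coordinates in a good basis $B$, the set of points assigned to $B$ is
$$C_B=\{x:\ x_g\ge0\text{ if }q_g>0,\quad x_g>0\text{ if }q_g<0\}.$$
So the sets $C_B$ partition $C$.

*Step 3: count.* By division with remainder, the lattice points of $C_B$ are, each exactly once, the sums
$$p+\sum_{g\in B}m_g\,g\qquad(m_g\in\mathbb N).$$
Here $p$ ranges over the lattice points with $p_g\in[0,1)$ if $q_g>0$, and $p_g\in(0,1]$ if $q_g<0$. There are finitely many such $p$, and $\sum_{q_g<0}g$ is one of them.

For each good $B$ and each such $p$, put $(\delta,a)$ on the list, where $a$ is the degree of $p$ and $B$ has $\delta_i+1$ vectors of colour $i$. Then $\sum_i\delta_i=|B|-k=d$.

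The $i$-th degree coordinate of $q$ is positive, so some $g\in B$ of colour $i$ has $q_g>0$, and hence $p_g<1$. Therefore $\delta_i\ge0$. Also, the integer $a_i$ is the sum of the $p_g$ of colour $i$, so $0\le a_i<\delta_i+1$.

To reach degree $(n_1,\dots,n_k)$, the $\delta_i+1$ numbers $m_g$ of colour $i$ must add up to $n_i-a_i$. This can be done in $\binom{n_i-a_i+\delta_i}{\delta_i}$ ways. The count remains correct when $n_i<a_i$, since then $0\le n_i-a_i+\delta_i<\delta_i$. This proves (2).

Finally, a pair with all $\delta_i\ge1$ comes from a basis with at least two vectors of each colour, which forces $\mathbf P$ to be independent. Conversely, if $\mathbf P$ is independent, then $B_0$ supplies such a pair. ∎

## 4. Proof of (b) and (c)

**A product formula.** The number $|nP_J\cap\mathbb Z^d|$ is the value of $E$ at $n_i=n$ for $i\in J$ and $n_i=0$ otherwise. For any functions $f_1,\dots,f_k$,
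$$\sum_{J\subseteq[k]}(-1)^{k-|J|}\prod_{i\in J}f_i(n)\prod_{i\notin J}f_i(0)=\prod_{i=1}^k\bigl(f_i(n)-f_i(0)\bigr). \tag{3}$$
Applying this to each term of (2) gives
$$\boxed{\,M(n)=\sum_{(\delta,a)}\ \prod_{i=1}^k\left[\binom{n-a_i+\delta_i}{\delta_i}-\binom{\delta_i-a_i}{\delta_i}\right].} \tag{4}$$

A term with some $\delta_i=0$ vanishes, which proves (c).

Every other term has degree $d$ and positive leading coefficient. For such a term, $k\le d$ and $a_i\le\delta_i\le d$. So the possible nonzero terms, over all $\mathbf P$, form a finite set $\mathcal F_d$ depending only on $d$. If $\mathbf P$ is independent, then $M$ is a nonempty sum of members of $\mathcal F_d$, and in particular $c>0$.

**The roots of $A_d$.** We recall the classical proof that $A_d$ has $d$ simple roots $\rho_1<\dots<\rho_d=0$. The functions $\varphi_d=A_d/(1-z)^{d+1}$ satisfy
$$\varphi_1=\frac{z}{(1-z)^2},\qquad \varphi_{d+1}=z\varphi_d',\qquad \lim_{z\to-\infty}\varphi_d(z)=0.$$
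Suppose $\varphi_d$ has $d$ distinct zeros in $(-\infty,0]$. Rolle's theorem, applied also on the unbounded interval, gives $d$ distinct negative zeros of $\varphi_d'$. The factor $z$ supplies the zero $0$ of $\varphi_{d+1}$, completing the induction. Since $A_d=z+O(z^2)$ and its nonzero roots are negative, its leading coefficient is positive.

**The roots of $h^*_{r\mathbf P}$.** Fix points
$$t_1<\rho_1<t_2<\rho_2<\dots<t_d<\rho_d=0.$$
The signs of $A_d(t_1),\dots,A_d(t_d)$ alternate. By (1) and the finiteness of $\mathcal F_d$, there is an $R=R(d)$ such that $H[F(rn)]$ has these same signs at $t_1,\dots,t_d$ for all $F\in\mathcal F_d$ and $r\ge R$.

Let $\mathbf P$ be independent and $r\ge R$. Then $h^*_{r\mathbf P}$ is a nonempty sum of such polynomials, so it has these signs too. Hence it has a root $\beta_j(r)\in(t_j,t_{j+1})$ for each $j<d$. It also vanishes at $0$, because $M(0)=0$. As its degree is at most $d$,
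$$h^*_{r\mathbf P}(z)=\gamma\, z\prod_{j<d}\bigl(z+|\beta_j(r)|\bigr).$$
Comparing signs with $A_d$ at $t_1$ gives $\gamma>0$. Thus $h_1^*,\dots,h_d^*>0$.

Fix $j<d$ and $\varepsilon>0$ with $[\rho_j-\varepsilon,\rho_j+\varepsilon]\subset(t_j,t_{j+1})$. By (a) and $c>0$, the polynomial $h^*_{r\mathbf P}$ changes sign on this closed interval for all large $r$. So $\beta_j(r)\to\rho_j$.

Finally, by Newton's inequalities [HLP, §2.22], the coefficients $b_j$ of a real polynomial with only real roots satisfy $b_j^2\ge b_{j-1}b_{j+1}$. Hence the mixed $h^*$-vector is log-concave. The ratios $h^*_{j+1}/h^*_j$ for $1\le j<d$ are then non-increasing, and $h_0^*=0$, so it is unimodal. ∎

## 5. The other two results of [HJST]

For the following statements, the assumption that $P_1+\dots+P_k$ is full-dimensional loses nothing. Translate a vertex of each $P_i$ to the origin and work in the span of the sum, with its induced lattice. If that span is $\{0\}$, then $E=1$ and $M=0$.

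**Corollary 1** ([HJST, Theorem 2.4]). *The function $E$ is a polynomial $\sum_\alpha e_\alpha n_1^{\alpha_1}\cdots n_k^{\alpha_k}$. The coefficient of $n^j$ in $M$ is the sum of the $e_\alpha$ with $|\alpha|=j$ and all $\alpha_i\ge1$. In particular, it vanishes for $j<k$.*

*Proof.* Polynomiality is (2). By (3), a monomial of $E$ contributes $e_\alpha n^{|\alpha|}$ to $M$ if all $\alpha_i\ge1$, and nothing otherwise. ∎

This inclusion–exclusion step is the same as in [HJST], but polynomiality no longer has to be quoted.

**Corollary 2** (Bihan [B]; [HJST, Theorem 3.1]). *We have $M(n)\ge0$ for all $n\in\mathbb N$. In particular, the discrete mixed volume is non-negative.*

*Proof.* Every bracket in (4) is non-negative, because $m\mapsto\binom m{\delta_i}$ is non-decreasing on $\mathbb N$. ∎

The direct proofs in [HJST] cover only $k\in\{2,d-1,d\}$ and the case of equal polytopes. The general proofs cited there use irrational mixed decompositions with an induction on dimension [B], or the polytope algebra [JS]. The latter also gives monotonicity and treats more general valuations, which we do not address.
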